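\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mov}{\mathrm{Mov}}

\begin{document}

\begin{center}
{\large\bf Marginal Descent of Bosonic D-branes on Rational Tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that on any torus of dimension $d\ge5$ with rational metric and
$B$-field, two collections of flat bosonic D-branes have the same mass if
and only if, for some $n$, exactly marginal open string deformations take
$n$ copies of one into $n$ copies of the other. The branes may have
arbitrary dimensions, orientations and magnetic fluxes. For $d\ge7$ we also
obtain a sharp bound on the number of tachyon condensations between two
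types of brane, and control the value of $n$. On the $E_8$ torus every large
$n$ works, and after adding spectator branes $n=1$ and a single marginal
operator suffice.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}\label{s1}

Sen \cite{SEN} identified the tachyonic kink on a pair of bosonic
D-$p$-branes with a D-$(p-1)$-brane. At the centre of his argument is an
exact statement about a fixed closed string background. On a circle of half
the self-dual radius, an exactly marginal tachyon mode carries two D-strings
into one D-particle.

On a circle such relations are now well understood. At $N$ times the
self-dual radius one D-string turns into $N$ D-particles
\cite{CKLM,PT,RS}. At $N/M$ times the self-dual radius a family of boundary
states joins $M$ D-strings to $N$ D-particles \cite{GR,TSENG}. Recent work on
the completeness of $c=1$ families can be found in \cite{CLR}. On tori of
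higher dimension the relations known to us are particular cases: those
obtained one circle at a time, those at points of enhanced symmetry
\cite{RS}, and the descent of a D2-brane in a $B$-field \cite{SENB} (see
\cite{MS} for type II). Erler and Maccaferri \cite{EM} have constructed, in
the open string field theory of one D-brane system, a solution describing
any other. Their construction does not determine which of these solutions
are joined by flat directions of the potential.

In this paper we answer this question, up to taking multiple copies, for all
flat branes on all rational tori of dimension $d\ge5$. By a
\emph{configuration} we mean a finite collection of flat branes, which may
be tilted and magnetized. We write $m(\cA)$ for the mass of a configuration
$\cA$, and $n\cA$ for $n$ copies of it. We write $\cA\sim\cB$ if the two
boundary conformal field theories (BCFTs) are joined by finitely many exactly
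marginal boundary deformations, with the torus held fixed. Our results are
the following.
\begin{itemize}
\item[(I)] For $d\ge5$,
\begin{equation}\label{main}
m(\cA)=m(\cB)\quad\Longleftrightarrow\quad
n\cA\sim n\cB\ \hbox{ for some } n\ge1 .
\end{equation}

\item[(II)] Let two branes have gluing matrices $\Omega,\Omega'$ and a
rational mass ratio, and put $r={\rm rank}(\Omega-\Omega')$. For $d\ge5$ a
stack of the first can be turned into a stack of the second by at most $r+4$
successive tachyon condensations of the kind used in \cite{SEN}. For
$d\ge7$ at most $r+2$ are needed, and this bound is attained.

\item[(III)] Let $d\ge7$, and let $\Delta$ be the number of primary fields of
the torus, defined in \eqref{delta}. If $m(\cA)=m(\cB)$, there is an integer
$n_0$, all of whose prime factors divide $\Delta$, such that
$n\cA\sim n\cB$ for every sufficiently large multiple $n$ of $n_0$. There is
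also a configuration $\cC$ of spectators such that a \emph{single} exactly
marginal operator takes $n_0\cA+\cC$ to $n_0\cB+\cC$. On the $E_8$ and Leech
tori $\Delta=1$, and so $n_0=1$.
\end{itemize}

We have two reasons for studying this problem.
\begin{itemize}
\item Bosonic D-branes have no Ramond-Ramond charge, but marginal
deformations might still have preserved some memory of dimension,
orientation or flux. In low dimensions the deformations of \cite{SEN} do
preserve such data, as we shall see. Eq.~\eqref{main} shows that for $d\ge5$
every additive, real, conserved quantity is a function of the mass.

\item Type II branes are classified by K-theory, in which one works up to the
addition of extra branes \cite{WITTEN}. Result (III) lets us compute the
analogous group for bosonic branes modulo marginal deformations. On the
$E_8$ torus it is $\Z[\sqrt2,\sqrt3,\sqrt5,\ldots]$.
\end{itemize}

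The argument has four steps.
\begin{enumerate}
\item Every flat brane is a D-particle in some T-duality frame. Applying the
circle result in that frame gives an \emph{elementary step}, which multiplies
the gluing matrix by the reflection in a rational unit vector.
\item The squared mass of a brane, modulo rational squares, is the spinor
norm of its gluing matrix.
\item For $d\ge5$ we factor any rational orthogonal matrix of trivial spinor
norm into reflections in rational unit vectors. This gives (I) and (II). The
intermediate branes are in general tilted and magnetized, and may extend in
directions transverse to both end points.
\item We choose the factorization so that a given prime appears in the
intermediate masses to no higher a power than at the end points. This gives
(III).
\end{enumerate}
From conformal field theory we use the circle result at integer radius and
standard properties of flat branes, including T-duality and the method of
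images. Step 1 is a simple extension of known results. The main content of
the paper lies in steps 2--4. The bare existence of the factorization in
step 3 can also be deduced from Kneser's theorem on normal subgroups of
orthogonal groups \cite{KN56}. We give a direct construction because (II)
and (III) need it. Step 4 uses Kneser's idea of neighbouring lattices
\cite{KN57}. Related results on generation by reflections appear in
\cite{KN81,MP}.

We set $\alpha'=1$. We describe all branes as particles in the non-compact
space, since common non-compact Neumann directions play no role. Section
\ref{s2} fixes the notation and section \ref{s3} contains step 1. Steps 2 and
3 are carried out in section \ref{s4}, and step 4 in section \ref{s5}. In
section \ref{s6} we show that elementary steps do not suffice for $d=2,3,4$.

\section{Flat D-branes on a Rational Torus}\label{s2}

Let the torus be $\R^d/2\pi W$, with $W$ a lattice, and let $B$ be a constant
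antisymmetric tensor. A closed string with winding $w\in W$ has momentum
$k\in W^*+Bw$. Its left and right charges
\begin{equation}\label{kLR}
k_L=\tfrac12(k+w),\qquad k_R=\tfrac12(k-w)
\end{equation}
give it conformal weights $k_L^2$ and $k_R^2$. The pairs $(k_L,k_R)$ form the
Narain lattice $\Gamma$, which is even and self-dual for the pairing
\begin{equation}
2(k_L\cdot k_L'-k_R\cdot k_R')=k\cdot w'+k'\cdot w .
\end{equation}
The torus is \emph{rational} if the metric and $B$ have rational components
in a basis of $W$. Such tori are dense in the moduli space. Let $V$ be the
space of rational linear combinations of vectors of $W$. Scalar products in
$V$ are then rational, and $\Gamma$ spans $V\oplus V$ over $\Q$.

A flat brane has a boundary state annihilated by
$\Omega\alpha_l-\tilde\alpha_{-l}$ for all $l$, where $\Omega$ is an
orthogonal matrix such that
\begin{equation}
\Lambda_\Omega=\{x:\ (x,\Omega x)\in\Gamma\}
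\end{equation}
is a lattice of rank $d$ (see for example \cite{ENCK,BBR}). These are the
branes wrapped on subtori with constant flux. On a rational torus the rank
condition says precisely that $\Omega$ belongs to the group $O(V)$ of
isometries of $V$. We call $\Omega$ the \emph{type} of the brane. The
D-particle has $\Omega=1$.

Single branes of a given type differ only in their positions and Wilson
lines. These are exactly marginal, so up to $\sim$ a configuration is
specified by the number of branes of each type.

The mass is proportional to the disk partition function $g$ \cite{HKMS}.
After Poisson resummation of the cylinder amplitude, the open string vacuum
appears with a coefficient proportional to $g^2/{\rm vol}\,\Lambda_\Omega$,
where vol is the volume of a unit cell. This coefficient must be one. In
units of the D-particle mass we therefore have
\begin{equation}\label{mass}
m(\Omega)^2={\rm vol}\,\Lambda_\Omega/{\rm vol}\,\Lambda_1\ \in\Q .
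\end{equation}
We call two types \emph{commensurate} if the ratio of their masses is
rational.

One half of \eqref{main} is standard. The derivative of $g$ along any exactly
marginal boundary deformation is the disk one point function of a boundary
primary of weight one. This vanishes by $SL(2,\R)$ invariance, so
$n\cA\sim n\cB$ implies $m(\cA)=m(\cB)$.

In the other half the integer $n$ cannot be dropped. Take a square torus of
radius $\sqrt3$. (Square tori will always have $B=0$.) On a single D-string
along one axis, the boundary operators have weights $j^2/3+3j'+l$, where $j$
is the momentum number, $j'$ is the sum of the squares of the transverse
winding numbers, and $l$ is the oscillator level. Weight one requires
$j=j'=0$ and $l=1$. The only marginal deformations are thus translations and
the Wilson line. They never lead to a D-string along another axis, although
that has the same mass.

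\section{The Elementary Step}\label{s3}

We first show that a brane of type $\Omega$ is a D-particle on a T-dual
torus. Rotate the right-movers by $\Omega^{-1}$, and define new momenta and
windings
\begin{equation}
k=k_L+\Omega^{-1}k_R,\qquad w=k_L-\Omega^{-1}k_R .
\end{equation}
The vectors of $\Gamma$ with $w=0$ form a primitive sublattice of rank $d$.
Since $\Gamma$ is self-dual, the values taken by $w$ fill the lattice
$W_\Omega\subset V$ dual to it. Lift a basis $w_i$ of $W_\Omega$ to vectors
of $\Gamma$ with momenta $k_i$. The matrix $k_i\cdot w_j+k_j\cdot w_i$ is
integral with even diagonal. Changing the lifts shifts the $k_i\cdot w_j$ by
arbitrary integers, so we can make $k_i\cdot w_j$ antisymmetric and regard it
as a $B$-field. Then $\Gamma$ is the Narain lattice of
$\R^d/2\pi W_\Omega$ \cite{NSW}, and our brane has Dirichlet conditions in
all directions.

For $v\ne0$ let
\begin{equation}
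s_v\,x=x-\frac{2\,x\cdot v}{v^2}\,v
\end{equation}
be the reflection in $v$. Given $v\in V$, let $w$ be a primitive vector of
$W_\Omega$ parallel to it. The D-string along $w$ has gluing matrix $s_v$ in
the new frame, and so has type $\Omega s_v$. Its length is $2\pi|w|$, and its
tension is $1/2\pi$ times the mass of the D-particle of that frame. Hence
\begin{equation}\label{ratio}
\frac{m(\Omega s_v)}{m(\Omega)}=|w|\ \in\ \Q\,|v| .
\end{equation}
This ratio is rational exactly when $v$ can be rescaled to a unit vector of
$V$. We then call $s_v$ a \emph{unit reflection}.

Suppose that this is so, and write $|w|=N/M$ in lowest terms. We shall show
that
\begin{equation}\label{step}
N\hbox{ branes of type }\Omega\ \sim\ M\hbox{ branes of type }\Omega s_v .
\end{equation}
We use the following result \cite{CKLM,PT,RS}. \emph{On a circle of integer
radius $N$, the boundary operator $\cos X$ on a single D-string is exactly
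marginal. At a finite value of its coupling the BCFT is that of $N$ equally
spaced D-particles.}

Take $M$ coincident D-strings along $w$, with holonomies $e^{2\pi ij/M}$,
$j=0,\ldots,M-1$. They are equivalent to one D-string wound $M$ times, whose
length is $2\pi N$. Let $X$ be the coordinate along $w$. In the language of
Chan-Paton factors, the operator $2\cos X$ on the long string is
\begin{equation}\label{op}
e^{iX}\otimes U+e^{-iX}\otimes U^{-1},
\end{equation}
where $U$ shifts $j$ by $N$ modulo $M$. For $N=1$, $M=2$ we have
$U=\sigma_1$, and \eqref{op} is the operator of \cite{SEN}.

The long string lifts to a singly wound string on the covering space
$\R^d/(2\pi Mw\Z)$. This space is the product of a circle of radius $N$ and
$\R^{d-1}$. Put the string at the origin of the transverse coordinates $x^a$.
On the cover, the $B$-field is the exterior derivative of the single-valued
form $x^a(B_{aX}dX+\frac12B_{ab}dx^b)$. This form vanishes at $x^a=0$, so $B$
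can be gauged away there without affecting branes on the circle.

The circle family, times Dirichlet conditions on the $x^a$, is therefore a
family of conformal boundary conditions on the cover. Summing over images
\cite{TAYLOR} gives such a family on the torus. A neighbourhood of the
world-sheet boundary lifts to the cover, so this is the family generated by
\eqref{op}, with the same short distance singularities as on the circle. Its
end point is the image of the $N$ D-particles. This proves \eqref{step}.

We call \eqref{step}, read in either direction, an elementary step. Since $N$
and $M$ are coprime, any two stacks of types $\Omega$ and $\Omega s_v$ with
equal mass consist of the same number of copies of the two sides of
\eqref{step}. They are joined by performing the step on all copies at once.

\section{Chains of Elementary Steps}\label{s4}

For $\sigma\in O(V)$ let $\Mov(\sigma)=(1-\sigma)V$, and let $r(\sigma)$ be
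its dimension. This space is the orthogonal complement of the fixed space of
$\sigma$. If $v=z-\sigma z\ne0$, then $s_v$ exchanges $z$ and $\sigma z$.
Hence $s_v\sigma$ fixes $z$, as well as every vector fixed by $\sigma$. A
reflection changes $r$ by at most one, so
\begin{equation}\label{peel}
r(s_v\sigma)=r(\sigma s_v)=r(\sigma)-1
\qquad\hbox{for } 0\ne v\in\Mov(\sigma).
\end{equation}
Here the first equality holds because the two elements are conjugate. It
follows that $\sigma$ is a product of $r(\sigma)$ reflections in linearly
independent vectors.

The spinor norm of $\sigma=s_{v_1}\cdots s_{v_j}$ is
$\theta(\sigma)=v_1^2\cdots v_j^2$, taken modulo squares of non-zero
rationals. Applying \eqref{ratio} repeatedly, we find
\begin{equation}\label{spin}
m(\Omega\sigma)^2/m(\Omega)^2=\theta(\sigma)\quad\hbox{modulo squares}.
\end{equation}
This shows in passing that $\theta$ is independent of the
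factorization.\footnote{The index of a topological defect is multiplicative
up to squares in a similar way \cite{BBR}.} Thus $\Omega$ and $\Omega\sigma$
are commensurate if and only if $\theta(\sigma)=1$. To join them by
elementary steps we must write $\sigma$ as a product of unit reflections.

We shall use three classical facts about non-degenerate quadratic forms
\cite{SERRE}.
\begin{itemize}
\item[(a)] A rational form represents a non-zero rational number if and only
if it does so over $\R$ and over each $p$-adic field $\Q_p$
(Hasse-Minkowski).
\item[(b)] Over $\Q_p$, a binary form represents at least two classes of
non-zero numbers modulo squares, a ternary form misses at most one class, and
a form in four or more variables misses none. A rational ternary form misses
a class for only finitely many $p$. The classes are open sets.
\item[(c)] $\Q$ is dense in the product of $\R$ and finitely many $\Q_p$. By
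stereographic projection, a smooth quadric with a rational point has its
rational points dense in its $p$-adic points.
\end{itemize}
In particular, in any subspace of $V$ of dimension at least four, $v^2$ takes
every positive rational value.

We also note that if $a^2=c^2$ and $a\ne c$, then $s_a=s_{a-c}s_cs_{a-c}$,
and so
\begin{equation}\label{pair}
s_as_c=s_{a-c}\,s_{s_c(a-c)} .
\end{equation}
If $|a-c|$ is rational, both factors on the right are unit reflections.

\subsection*{Rotations in a plane}

The main construction shows that for $d\ge5$
\begin{equation}\label{three}
r(\rho)=2\quad\Longrightarrow\quad\rho=u_1u_2u_3\,s ,
\end{equation}
where the $u_i$ are unit reflections and $s$ is some reflection.

Let $\Pi=\Mov(\rho)$. By \eqref{peel}, for any non-zero $b\in\Pi$ we can write
$\rho=s_as_b$ with $a,b$ a basis of $\Pi$. We look for $c\in V$ and non-zero
rationals $\epsilon,\eta$ such that
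\begin{equation}\label{tri}
c^2=a^2,\qquad(a-c)^2=\epsilon^2,\qquad(b-c)^2=\eta^2 .
\end{equation}
Given the first equation, the other two read
\begin{equation}\label{lin}
2a\cdot c=2a^2-\epsilon^2,\qquad 2b\cdot c=a^2+b^2-\eta^2 .
\end{equation}
They determine the projection $c_\parallel$ of $c$ on $\Pi$. It remains to
find a rational vector $c_\perp\in\Pi^\perp$ with
\begin{equation}\label{perp}
c_\perp^2=t\equiv a^2-c_\parallel^2 .
\end{equation}
Take $\epsilon^2$ close to $2a^2$ and $\eta^2$ close to $a^2+b^2$. Then
$c_\parallel$ is small and $t>0$. For $d\ge6$ the space $\Pi^\perp$ has
dimension at least four, and \eqref{perp} has a solution.

For $d=5$ we must choose $b$ and $\epsilon$ more carefully. Let $S$ be the
finite set of primes at which the ternary form on $\Pi^\perp$ misses a class.
By (b) and (c) there is a non-zero $f\in\Pi$ such that $-f^2$ avoids the
missing class for every $p\in S$. Choose $b$ orthogonal to $f$, and fix
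$\eta$. Then
\begin{equation}
c_\parallel=c_0-\frac{\epsilon^2}{2a\cdot f}\,f,\qquad
t=-f^2\Big(\frac{\epsilon^2}{2a\cdot f}\Big)^2\big(1+O(\epsilon^{-2})\big),
\end{equation}
with $c_0$ independent of $\epsilon$. If $\epsilon$ is $p$-adically large,
$t$ lies in the class of $-f^2$. By (c) we can arrange this for all $p\in S$
while keeping $\epsilon^2$ close to $2a^2$ as a real number. Then
\eqref{perp} is solvable over $\R$ and over every $\Q_p$, and hence over
$\Q$.

A product of three reflections in vectors lying in one plane is a reflection.
So $s=s_{b-c}s_cs_b$ is a reflection, and
\begin{equation}
\rho=(s_as_c)(s_cs_b)=(s_as_c)\,s_{b-c}\,s .
\end{equation}
Together with \eqref{pair} and \eqref{tri} this proves \eqref{three}.

\subsection*{Counting the steps}

Let $\theta(\sigma)=1$ and $r=r(\sigma)$. Notice that if $\sigma$ is written
as a product of unit reflections and one further reflection $s_v$, then
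$v^2$ is a square, so that $s_v$ is a unit reflection too. Hence $r=1$ needs
one step, and $r=2$ needs at most four by \eqref{three}.

For $r=3$ write $\sigma=s_as_bs_c$. Apply \eqref{three} to $s_as_b$, and then
to the remaining product $s\,s_c$ unless that is the identity. This gives at
most seven steps.

For $r\ge4$ the space $\Mov(\sigma)$ contains a unit vector, so by
\eqref{peel} one step lowers $r$ by one. In all cases we need at most $r+4$
steps.

For $d\ge7$ we can treat $r=3$ in five steps. Let $\sigma=s_as_bs_c$ with
$a,b,c$ independent. Choose rationals $\alpha,\gamma$ with
\begin{equation}
a^2-\alpha^2b^2=c^2-\gamma^2b^2\equiv D>0 .
\end{equation}
There is a real solution with $\alpha=0$ or $\gamma=0$. The equation fixes
only the product $(\alpha-\gamma)(\alpha+\gamma)$, so there are rational
solutions nearby. We look for $y\in V$ with $y\cdot b=0$ and $y^2=D$, and put
$a'=\alpha b+y$ and $c'=\gamma b+y$. Then $a'^2=a^2$, $c'^2=c^2$, and
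\begin{equation}
\begin{aligned}
(a-a')^2&=2(a^2-\alpha\,a\cdot b)-2a\cdot y,\\
(c-c')^2&=2(c^2-\gamma\,c\cdot b)-2c\cdot y .
\end{aligned}
\end{equation}
The brackets on the right are positive, since $|\alpha b|<|a|$ and
$|\gamma b|<|c|$. We can thus make both expressions non-zero squares by
giving $a\cdot y$ and $c\cdot y$ arbitrarily small rational values. This fixes
the projection of $y$ on the span of $a,b,c$, and makes it small. The
orthogonal complement has dimension at least four, so we can then solve
$y^2=D$. Now
\begin{equation}
\sigma=(s_as_{a'})\,(s_{a'}s_bs_{c'})\,(s_{c'}s_c).
\end{equation}
Each outer factor is a product of two unit reflections by \eqref{pair}. The
middle factor is a single reflection, because $a',b,c'$ are coplanar. This
gives five steps, and hence at most $r+2$ for any $r$. We have established
the upper bounds in (II).

\subsection*{General configurations}

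Let $m(\cA)=m(\cB)$. In each class of commensurate types choose a reference
type $\Omega_*$. Join every type $\Omega$ occurring in $\cA$ or $\cB$ to its
reference type by a chain $\Omega,\Omega_1,\Omega_2,\ldots,\Omega_*$ in which
neighbours differ by unit reflections. Let $n$ be a common denominator of the
finitely many rational numbers
\begin{equation}\label{denom}
m(\Omega)/m(\Omega_i),
\end{equation}
including those with $\Omega_i=\Omega_*$. Elementary steps then turn $n$
branes of type $\Omega$ successively into $n\,m(\Omega)/m(\Omega_i)$ branes
of type $\Omega_i$. In this way both $n\cA$ and $n\cB$ are deformed into
collections of reference branes.

By \eqref{mass}, the reference masses are rational multiples of the square
roots of distinct square-free integers. These are linearly independent over
$\Q$ \cite{BES}. The two collections have the same mass, so they contain the
same number of branes of each type. Therefore $n\cA\sim n\cB$, which
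completes the proof of (I).

For example, a suitable stack of branes of type $\Omega$ descends to
D-particles if and only if $m(\Omega)$ is rational. A suitable stack always
descends to D-strings, since $V$ contains a vector with $v^2=m(\Omega)^2$.

As a check, consider a square torus of radius $\sqrt3$, with lattice basis
$e_i$ and $d\ge4$. The D2-brane along $e_1,e_2$ has mass 3 and $r=2$ relative
to the D-particle. In this basis let
\begin{equation}
\begin{aligned}
v_1&=(0,-1,1,1), & v_2&=(3,-1,1,1),\\
v_3&=(-1,3,1,1), & v_4&=(-1,0,1,1).
\end{aligned}
\end{equation}
These vectors have lengths $3,6,6,3$. The product
$s_{v_1}s_{v_2}s_{v_3}s_{v_4}$ reverses $e_1$ and $e_2$ and fixes the other
basis vectors, so it is the type of the D2-brane. The partial products are
listed in Table 1. Their masses, computed from the Born-Infeld action, are
all rational, as \eqref{spin} requires.

\begin{center}
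\begin{tabular}{|c|l|c|c|}
\hline
Step & Brane & Mass & Number\\ \hline
0 & D-particle & $1$ & 18\\ \hline
1 & D-string along $v_1$ & $3$ & 6\\ \hline
2 & D2 along $e_1,v_1$, flux 3 & $\sqrt{27+9}=6$ & 3\\ \hline
3 & (D2 along $e_1,e_3+e_4$, flux 3)$\,\times\,e_2$ &
$\sqrt{3(18+9)}=9$ & 2\\ \hline
4 & D2 along $e_1,e_2$ & $3$ & 6\\ \hline
\end{tabular}
\medskip

Table 1: From 18 D-particles to 6 D2-branes at radius $\sqrt3$
\end{center}

No shorter chain exists, for any $d$. The determinant forces the number of
steps to be even. Two steps would require unit vectors in the $e_1,e_2$
plane, and $3(x^2+y^2)=1$ has no rational solution. Hence the bound $r+2$ is
attained, and the proof of (II) is complete.

\section{Reducing the Number of Copies}\label{s5}

In this section $d\ge7$. Define
\begin{equation}\label{delta}
L=\{x:(x,0)\in\Gamma\},\quad L'=\{x:(0,x)\in\Gamma\},\quad
\Delta=[\Gamma:L\oplus L'],
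\end{equation}
and write $\langle x,y\rangle=2x\cdot y$. The norm $x^2$ is an integer on $L$
and $L'$. Since $\Gamma$ is self-dual, each of these lattices has index
$\Delta$ in its dual with respect to $\langle\ ,\ \rangle$. Thus $\Delta$
counts the primary fields of the chiral algebra built on $L$.

Fix a prime $p$ not dividing $\Delta$, and let $\nu(x)$ be the exponent of $p$
in a rational number $x$. We shall prove the following statement.
\begin{quote}
$(*)$ \emph{Any two commensurate types are joined by a chain of elementary
steps along which $\nu(m^2)$ never exceeds the larger of its values at the
two ends.}
\end{quote}

Let $L_p=L\otimes\Z_p$ and $L'_p=L'\otimes\Z_p$, where $\Z_p$ denotes the
$p$-adic integers. These lattices are self-dual, and
$\Gamma\otimes\Z_p=L_p\oplus L'_p$. For self-dual lattices $K,K'$ put
$\delta(K,K')=\nu([K:K\cap K'])$. This obeys the triangle inequality, and is
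symmetric because $K$ and $K'$ have the same volume. Define the \emph{height}
\begin{equation}
h(\Omega)=\delta(L_p,\Omega^{-1}L'_p).
\end{equation}
We have $\Lambda_\Omega\otimes\Z_p=L_p\cap\Omega^{-1}L'_p$. From
\eqref{mass} and the triangle inequality we then get
\begin{equation}\label{height}
\nu\big(m(\Omega)^2\big)=h(\Omega)+\hbox{constant},\qquad
h(\Omega\sigma)\le h(\Omega)+\delta(\sigma L_p,L_p).
\end{equation}

\subsection*{Steps which preserve the height}

Call a vector of $V$ \emph{integral} if it lies in $L_p$, and
\emph{primitive} if in addition it is not in $pL_p$. Let $H$ be the subgroup
of $O(V)$ preserving $L_p$. Let $H_0$ be the normal subgroup of $H$ generated
by reflections in integral unit vectors.

We first refine the construction of section \ref{s4}. \emph{If $a,b$ are
integral and linearly independent modulo $p$, then \eqref{tri} has a solution
with $\nu(\epsilon)=\nu(\eta)=0$, with $c$ integral, and with $a,b,c$
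independent modulo $p$.}

To see this, let $\Pi$ be the span of $a,b$, and choose such $\epsilon,\eta$
with $t>0$. The quadric \eqref{perp} has rational points. By (c) it is enough
to find a $p$-adic solution with the stated properties, since these are open
conditions. By self-duality, \eqref{lin} has a solution $x\in L_p$.

The lattice $L_p\cap\Pi^\perp$ has rank $d-2$, and modulo $p$ the pairing on
it has a null space of dimension at most two. It therefore contains a
self-dual sublattice of rank at least $d-4\ge3$. A quadratic form in three or
more variables has a non-trivial zero modulo $p$, and by self-duality
Hensel's lemma lifts it to a primitive null vector $e$ of this sublattice.
Choose $f'$ in the sublattice with $\langle e,f'\rangle=1$, and put
$f=f'-(f'^2)\,e$. Then $e^2=f^2=0$ and $\langle e,f\rangle=1$. Subtracting
multiples of $e$ and $f$ from $x$, we make $x$ orthogonal to both. Now
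\begin{equation}
c=x+e+(a^2-x^2)f
\end{equation}
solves \eqref{tri}. It is independent of $a,b$ modulo $p$, because
$\langle c,f\rangle=1$ while $\langle a,f\rangle=\langle b,f\rangle=0$.

For a rational solution of this kind, $s_{a-c}$ and $s_{b-c}$ belong to
$H_0$. This has two consequences.
\begin{enumerate}
\item[(i)] \emph{$H_0$ is transitive on primitive vectors of a given norm.}

Let $a^2=b^2$. If $a,b$ are independent modulo $p$, then $s_{b-c}s_{a-c}$
takes $a$ to $b$. Otherwise, first apply the construction to $a$ and any
integral vector independent of it modulo $p$. The reflection $s_{a-c}$ then
moves $a$ to a vector independent of $b$.

\item[(ii)] \emph{Every element of $H$ with $\theta=1$ lies in $H_0$.}

By self-duality, the reflections in $H$ are the $s_a$ with $a$ integral and
$\nu(a^2)=0$. They generate $H$. This is the theorem that the orthogonal group
of a self-dual quadratic module of rank at least six over a local ring is
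generated by reflections \cite{KN72}, applied to $V\cap L_p$ over the
rationals with denominator prime to $p$.

By (i), the class of $s_a$ in $H/H_0$ depends only on $a^2$. In a product
$s_as_b$ we may therefore first make $a$ independent of $b$ modulo $p$, as
above, and then replace $a$ by $c$. But $s_cs_b=s_{b-c}\,s$ with $s$ a
reflection in $H$. By induction, every element of $H$ equals, modulo $H_0$,
either the identity or one reflection $s_v$ with $v$ integral and
$\nu(v^2)=0$. If $\theta=1$, then $v/|v|$ is an integral unit vector, and
$s_v\in H_0$.
\end{enumerate}

\subsection*{Lowering the height}

Let $a\in L_p$ have $a^2=p$. Then $a\notin pL_p$. The reflection $s_a$
preserves the sublattice
\begin{equation}
L_a=\{x\in L_p:\ \langle x,a\rangle\in p\Z_p\},
\end{equation}
which has index $p$. Hence $\delta(s_aL_p,L_p)\le1$. We claim that if
$h(\Omega)>0$, there is such an $a$ in $V$ with
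\begin{equation}\label{lower}
h(\Omega s_a)=h(\Omega)-1 .
\end{equation}

Put $K=\Omega^{-1}L'_p$. Since $K\ne L_p$, there is $x\in K$ with
$x\notin L_p$ and $px\in L_p$. By self-duality there is $z\in L_p$ with
$\langle px,z\rangle=1$. Let $a=p(x+\lambda z)$. The condition $a^2=p$ is
\begin{equation}
\lambda+p\,(x^2+\lambda^2z^2)=1 ,
\end{equation}
and by Hensel's lemma it has a solution $\lambda\in1+p\Z_p$. Since $x$ has
integral pairing with $K$, we have $L_p\cap K\subset L_a$. Also
\begin{equation}
s_az=-x+(1-\lambda)z-2\lambda(z^2)\,a ,
\end{equation}
and the last two terms lie in $L_a$. Thus $s_aL_p$ contains both $L_p\cap K$
and $x$, and so $\delta(s_aL_p,K)<\delta(L_p,K)$.

By (c) we can replace $a$ by a nearby vector of $V$ with norm $p$, without
changing the lattice $s_aL_p$. Since $h(\Omega s_a)=\delta(s_aL_p,K)$, the
height drops, and by \eqref{height} it drops by exactly one. This proves
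\eqref{lower}.

We can now prove $(*)$. Let $\Omega$ and $\Omega'$ be commensurate, with
heights $h$ and $h'$. By \eqref{height}, $h$ and $h'$ have the same parity
$j\in\{0,1\}$. Iterating \eqref{lower} we obtain
\begin{equation}\label{word}
\Omega=\Omega_0\,s_{a_1}\cdots s_{a_h}
=\Omega_0\,(\rho_1s_a\rho_1^{-1})\cdots(\rho_hs_a\rho_h^{-1}),
\qquad h(\Omega_0)=0 .
\end{equation}
Here $a$ is one fixed integral vector of norm $p$, used for both $\Omega$ and
$\Omega'$, and the $\rho_i\in H_0$ are supplied by (i).

Write each $\rho_i^{\pm1}$ as a product of reflections in integral unit
vectors, and delete these reflections one at a time. Deleting a letter $u$
from a word $\Omega_0YuZ$ multiplies it on the right by the unit reflection
$Z^{-1}uZ$, so each deletion is an elementary step. Every word we meet has
$h$ letters $s_a$, and all its other letters lie in $H$. Its height is at most
$h$ by \eqref{height}. At the end we reach $\Omega_0s_a^j$.

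In the same way we join $\Omega'$ to $\Omega_0's_a^j$ through heights at most
$h'$. The element $\rho=\Omega_0^{-1}\Omega_0'$ preserves $L_p$, and
$\theta(\rho)=1$ by \eqref{spin}. So $\rho\in H_0$ by (ii). Deleting the
letters of $\rho$ from $\Omega_0\rho s_a^j$ joins the two chains through
heights at most $j$. This proves $(*)$.

\subsection*{Copies and spectators}

Let $m(\cA)=m(\cB)$. The set of $n$ for which $n\cA\sim n\cB$ is non-empty
and closed under addition. It therefore contains all sufficiently large
multiples of its greatest common divisor $n_0$.

Given a prime $p$ not dividing $\Delta$, repeat the argument of section
\ref{s4} with each $\Omega_*$ of least height in its class, and with the
chains provided by $(*)$. The numbers \eqref{denom} then have denominators
prime to $p$, so the set contains an integer prime to $p$. Hence every prime
factor of $n_0$ divides $\Delta$.

Next choose $n$ such that both $n$ and $n+n_0$ are in the set. Then
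\begin{equation}\label{spect}
n_0\cA+n\cA\ \sim\ n_0\cB+n\cB\ \sim\ n_0\cB+n\cA .
\end{equation}
All of this remains true if $\sim$ is restricted to elementary steps and
changes of positions and Wilson lines, and we define $n_0$ with that
restriction. The path \eqref{spect} then passes through configurations of
flat branes $\cA_0,\cA_1,\ldots,\cA_l$. Let the segment from $\cA_{i-1}$ to
$\cA_i$ be generated by the operator $\cO_i$, normalized so that its coupling
runs from 0 to 1.

On the configuration $\cA_0+\cdots+\cA_{l-1}$, consider the block diagonal
operator ${\rm diag}(\cO_1,\ldots,\cO_l)$. Products of different blocks
vanish, so it is exactly marginal. At unit coupling it produces
$\cA_1+\cdots+\cA_l$. It thus takes $n_0\cA+\cC$ to $n_0\cB+\cC$, where
\begin{equation}
\cC=n\cA+\cA_1+\cdots+\cA_{l-1} .
\end{equation}
This completes the proof of (III).\footnote{The use of intermediate stages as
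a catalyst is borrowed from the theory of entanglement transformations
\cite{DFLY}.}

Let ${\cal K}$ be the group of formal differences of configurations modulo
$\sim$. The mass defines a homomorphism ${\cal K}\to\R$. We have shown that
every element of its kernel has finite order, and that this order involves
only primes dividing $\Delta$.

On the $E_8$ torus, where $\Gamma=L\oplus L'$ with both summands the $E_8$
lattice, the kernel is therefore trivial. In units of the lightest brane,
$m(\Omega)^2$ is the integer $[L:\Lambda_\Omega]$. The masses in one
commensurability class thus lie in $\Z\sqrt q$ for a square-free integer $q$.
By \eqref{spin} every $q$ occurs. For each prime $p$, every class contains a
type of height at most one, and the mass of that type is not in $p\Z\sqrt q$.
So the masses in the class generate $\Z\sqrt q$, and
\begin{equation}
{\cal K}\ \cong\bigoplus_{q\ \hbox{\scriptsize square-free}}\Z\sqrt q
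\ =\ \Z[\sqrt2,\sqrt3,\sqrt5,\ldots]
\end{equation}
as additive groups.

On other tori, elementary steps can indeed force $n_0>1$. Take the square
torus of radius 2, which is T-dual to the radius used in \cite{SEN} and has
$\Delta=8^d$. Any D-string of rational mass has an even integer mass, so by
\eqref{step} the number of D-particles is conserved modulo 2. A D2-brane along
two axes, with three units of flux, has mass $\sqrt{4^2+3^2}=5$. Elementary
steps can join $n$ such branes to $5n$ D-particles only if $n$ is even.

\section{What Happens Below Five Dimensions?}\label{s6}

For $d=1$ there are only two types, and \eqref{main} follows from
\eqref{step}. We now show that elementary steps do not suffice for
$d=2,3,4$.

For $d=2$ and $3$, take the square torus of radius $\sqrt7$. Since $7$ is not
a sum of three rational squares, $V$ contains no unit vector. There are no
elementary steps at all, although D-strings along different axes have equal
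mass.

For $d=4$ unit vectors always exist, but a different obstruction appears.
Take the square torus of unit radius, so that $V=\Q^4$. Let $R$ be the ring
of rationals with odd denominator. A sum of four squares of elements of $R$,
not all even, is divisible by 4 only if all four are odd, and it is then equal
to 4 modulo 8. It follows that
\begin{equation}
\begin{aligned}
P_0&\equiv\{x:x^2\in R\}
=R^4\cup\big(R^4+(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big),\\
P_1&\equiv\{x:x^2\in2R\}=\{x\in R^4:\ x_1+x_2+x_3+x_4\in2R\}.
\end{aligned}
\end{equation}
Both sets are additive groups, and by their definition both are invariant
under $O(V)$. The quotient $P_1/2P_0$ has three non-zero elements,
represented by $e_1+e_2$, $e_1+e_3$ and $e_1+e_4$. They correspond to the
three ways of splitting the four axes into two pairs. Every type $\Omega$
thus defines a permutation of three objects. These permutations realize the
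triality group of the $D_4$ lattice.

If $u$ is a unit vector and $x\in P_1$, then $u\in P_0$ and $x\cdot u\in R$.
Hence $s_ux-x\in2P_0$, and an elementary step does not change the
permutation. Now consider the D-strings along $e_1-e_2$ and $e_1-e_3$, both of
mass $\sqrt2$. The first fixes only the splitting $(12|34)$, and the second
fixes only $(13|24)$. No chain of elementary steps joins stacks of these two
branes, however many copies or spectators we allow. By (I), they are joined
as soon as we compactify a fifth direction on a circle of rational squared
radius.

These examples show that $d\ge5$ is the best possible range for deformations
of the kind found in \cite{SEN}. They do not exclude other exactly marginal
operators, such as those built from twist fields between branes of different
types. Whether \eqref{main} itself fails for $d=2,3,4$ remains open.

\begin{thebibliography}{99}

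\bibitem{SEN} A.~Sen, ``Descent relations among bosonic D-branes,''
hep-th/9902105.

\bibitem{CKLM} C.~Callan, I.~Klebanov, A.~Ludwig and J.~Maldacena, ``Exact
solution of a boundary conformal field theory,'' hep-th/9402113.

\bibitem{PT} J.~Polchinski and L.~Thorlacius, ``Free fermion representation
of a boundary conformal field theory,'' hep-th/9404008.

\bibitem{RS} A.~Recknagel and V.~Schomerus, ``Boundary deformation theory and
moduli spaces of D-branes,'' hep-th/9811237.

\bibitem{GR} M.~Gaberdiel and A.~Recknagel, ``Conformal boundary states for
free bosons and fermions,'' hep-th/0108238. Some of these results were
anticipated in unpublished work of D.~Friedan.

\bibitem{TSENG} L.-S.~Tseng, ``A note on $c=1$ Virasoro boundary states and
asymmetric shift orbifolds,'' hep-th/0201254.

\bibitem{CLR} Y.~Choi, H.~T.~Lam and B.~Rayhaun, ``All symmetries and
boundaries of the two-dimensional free scalar from continuous flat-gauging,''
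arXiv:2610.40818.

\bibitem{SENB} A.~Sen, ``Uniqueness of tachyonic solitons,'' hep-th/0009090.

\bibitem{MS} J.~Majumder and A.~Sen, ``Vortex pair creation on
brane-antibrane pair via marginal deformation,'' hep-th/0003124.

\bibitem{EM} T.~Erler and C.~Maccaferri, ``String field theory solution for
any open string background,'' arXiv:1406.3021; Part II, arXiv:1909.11675.

\bibitem{WITTEN} E.~Witten, ``D-branes and K-theory,'' hep-th/9810188.

\bibitem{KN56} M.~Kneser, ``Orthogonale Gruppen \"uber algebraischen
Zahlk\"orpern,'' J. Reine Angew. Math. {\bf 196} (1956) 213.

\bibitem{KN57} M.~Kneser, ``Klassenzahlen definiter quadratischer Formen,''
Arch. Math. {\bf 8} (1957) 241.

\bibitem{KN81} M.~Kneser, ``Erzeugung ganzzahliger orthogonaler Gruppen durch
Spiegelungen,'' Math. Ann. {\bf 255} (1981) 453.

\bibitem{MP} J.~McCammond and G.~Paolini, ``Factoring isometries of quadratic
spaces into reflections,'' arXiv:2103.02507.

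\bibitem{ENCK} C.~van Enckevort, ``Moduli spaces and D-brane categories of
tori using SCFT,'' hep-th/0302226.

\bibitem{BBR} C.~Bachas, I.~Brunner and D.~Roggenkamp, ``A worldsheet
extension of $O(d,d;\Z)$,'' arXiv:1205.4647.

\bibitem{HKMS} J.~Harvey, S.~Kachru, G.~Moore and E.~Silverstein, ``Tension
is dimension,'' hep-th/9909072.

\bibitem{NSW} K.~Narain, M.~Sarmadi and E.~Witten, ``A note on toroidal
compactification of heterotic string theory,'' Nucl. Phys. {\bf B279} (1987)
369.

\bibitem{TAYLOR} W.~Taylor, ``D-brane field theory on compact spaces,''
hep-th/9611042.

\bibitem{SERRE} J.-P.~Serre, \emph{A Course in Arithmetic} (Springer, 1973),
chapters I--IV.

\bibitem{BES} A.~Besicovitch, ``On the linear independence of fractional
powers of integers,'' J. London Math. Soc. {\bf 15} (1940) 3.

\bibitem{KN72} M.~Kneser, ``Witts Satz f\"ur quadratische Formen \"uber
lokalen Ringen,'' Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972)
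195; \emph{Quadratische Formen} (Springer, 2002), \S4.

\bibitem{DFLY} R.~Duan, Y.~Feng, X.~Li and M.~Ying, ``Multiple-copy
entanglement transformation and entanglement catalysis,'' Phys. Rev.
{\bf A71} (2005) 042319.

\end{thebibliography}

\end{document}
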